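\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Yes}{\textnormal{\textsc{Yes}}}
\newcommand{\MGS}{\textnormal{\textsc{Quasigroup Generation}}}
\newcommand{\SC}{\textnormal{\textsc{Shift Consistency}}}
\newcommand{\MCC}{\textnormal{\textsc{Multicolored Clique}}}

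\title{\bfseries Minimum Generating Sets of Quasigroups:\\ An Exponent-Tight Conditional Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ be the order of a quasigroup given by its multiplication table. Exhaustive search finds a smallest generating set in time
\[
  n^{\log n+O(1)}.
\]
Papadimitriou and Yannakakis conjectured in 1996 that this problem is hard. The special case of groups has since been solved in polynomial time, while the general case has remained open. We prove that, under the Exponential Time Hypothesis (ETH), every algorithm needs time
\[
  n^{\Omega(\log n)}.
\]
Thus the problem is not in $\mathsf P$ under ETH, and the exponent of exhaustive search is optimal up to a constant factor. The bound already holds for Steiner loops and for Steiner triple systems. We also prove $\mathsf W[1]$-hardness with respect to the number of generators. The reduction combines the additive-shift selection idea of Wang, Wang, and Wang with Pasch switches and with the linear bilinear complexity of finite-field multiplication.
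\end{abstract}

\section{Introduction}

\subsection{Background}
A finite quasigroup is a set $Q$ with a binary operation whose table is a Latin square. The minimum generating set problem asks for the least number $d(Q)$ of elements from which all of $Q$ can be obtained by repeated multiplication. A quasigroup of order $n$ is always generated by at most $1+\log n$ elements, a fact that also underlies Miller's isomorphism test~\cite{Miller1978}. Hence $d(Q)$ can be computed in time $n^{\log n+O(1)}$. For Steiner triple systems, generating sets are also studied under the name of spreading sets~\cite{Nagy2022}.

The complexity of the problem was raised by Papadimitriou and Yannakakis in their study of limited nondeterminism~\cite{PY1996}. For arbitrary binary operations, they showed that deciding whether $\log n$ generators suffice is complete for polynomial time with $O(\log^2 n)$ nondeterministic bits. They conjectured that the minimum generating set problem for quasigroups is complete for the same class. Later progress has been on upper bounds. Arvind and Tor\'an~\cite{Arvind2006} gave a polynomial-time algorithm for nilpotent groups, and Lucchini and Thakkar~\cite{Lucchini2024} gave one for all groups. Collins, Grochow, Levet, and Wei{\ss}~\cite{Collins2024} showed that the quasigroup problem has constant-depth circuits of quasi-polynomial size. This refutes the completeness conjecture for reductions computed by such circuits. It leaves open whether quasigroups, like groups, admit a polynomial-time algorithm. To our knowledge, no superpolynomial lower bound was known under any standard hypothesis.

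Our starting point is a result on a different quasi-polynomial problem, Global Label Min-Cut. Jaffke et al.~\cite{Jaffke2026} proved a lower bound for it whose exponent falls short of $\log n$ by factors of $\log\log n$. Wang, Wang, and Wang~\cite{Wang2026} removed this loss with an \emph{additive-shift exact-one verifier}. In their construction, a candidate from class $i$ is a shift $\alpha$ attached to direction $i$ of the cube $2^{[k]}$, and all classes act on one common fiber. One shift per class decomposes the space into layers, described by the partial sums $\sum_{i\in S}\alpha_i$. Two different shifts in one class connect everything. As a result, $k$ choices of $k$ bits each are represented on only $2^{O(k)}$ points, and their consistency can be tested by a separate module.

\subsection{Our Contributions}
We carry this representation over from connectivity to generation. The generators are the shifts, and a budget equal to the dimension of the cube forces them to span a single layer. We then alter the multiplication table so that a layer generates the whole quasigroup exactly when it encodes a satisfying assignment.

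\begin{theorem}\label{thm:main}
Assuming ETH, there is a constant $\delta>0$ such that no deterministic algorithm solves \MGS{} on quasigroups of order $n$ in time
\[
  O\bigl(n^{\delta\log n}\bigr).
\]
This holds even if the input is restricted to Steiner loops, or to the quasigroups of Steiner triple systems.
\end{theorem}

The theorem answers the polynomial-time question negatively under ETH, and it matches the upper bound up to the constant in the exponent. It does not assert the completeness conjectured in~\cite{PY1996}. It establishes the running-time lower bound that such completeness would have implied.

\begin{corollary}\label{cor:random}
Assuming the randomized ETH, the conclusion of Theorem~\ref{thm:main} holds for bounded-error randomized algorithms.
\end{corollary}

\begin{corollary}\label{cor:param}
\MGS{} is $\mathsf W[1]$-hard when parameterized by the budget $\kappa$. Assuming ETH, it has no algorithm with running time $f(\kappa)\,n^{o(\kappa)}$ for any computable function $f$. Both statements hold for the two restricted classes in Theorem~\ref{thm:main}.
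\end{corollary}

The proof has three parts.

\begin{enumerate}
  \item We show how to impose rules of the form ``a subspace containing this line also contains that vector'' on a binary vector space. The rules are realized by Pasch switches, a classical local operation on triple systems~\cite{Colbourn1999}. We determine which subsets generate the resulting Steiner loop.

  \item We combine such rules with the additive-shift selector of~\cite{Wang2026}. The resulting loop has order $2^{k+w+m+1}$ and tests $m$ arbitrary binary constraints on $k$ shifts of $w$ bits each. Since every constraint doubles the order, we can afford only $O(\log n)$ constraints. This restriction does not arise in~\cite{Wang2026}, where all consistency conditions fit into one module of polynomial size.

  \item We encode a $3$-CNF formula with $\Theta(K^2)$ clauses using $k,w,m=O(K)$. The lower bounds of~\cite{Marx2010,Karthik2024} for sparse constraint systems lose a factor $\log K$ at this point. We avoid the loss because our constraints can read arbitrary \emph{partial sums} of the shifts. Together with the Chudnovsky--Chudnovsky multiplication theorem~\cite{Chudnovsky1988}, this lets $O(K)$ constraints verify any permutation of $K^2$ bits.
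\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. Section~\ref{sec:modules} builds the selector and the consistency verifier as closure rules on subspaces. Section~\ref{sec:algebra} turns closure rules into a Steiner loop, and Section~\ref{sec:reduction} assembles the reduction. Section~\ref{sec:sat} encodes $3$-SAT, proves the lower bound for loops, and transfers it to triple systems. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasigroups and Steiner Loops}
We write $\log$ for the binary logarithm and $[m]$ for $\{1,\ldots,m\}$. All vector spaces are finite-dimensional over $\F_2$. A \emph{line} is a two-dimensional subspace.

A \emph{quasigroup} is a finite set $Q$ with an operation $*$ such that, for each $a\in Q$, the maps $b\mapsto a*b$ and $b\mapsto b*a$ are bijections. For $S\subseteq Q$, let $\gen S$ be the smallest superset of $S$ that is closed under $*$. By finiteness, $\gen S$ is also closed under left and right division. Put
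\[
  d(Q)=\min\{|S|:\gen S=Q\}.
\]
The following upper bound is standard.

\begin{lemma}[Exhaustive Search]\label{lem:upper}
A quasigroup $Q$ of order $n$ satisfies $d(Q)\le1+\log n$. Hence $d(Q)$ can be computed in time $n^{\log n+O(1)}$.
\end{lemma}

\begin{proof}
Let $T\subsetneq Q$ be nonempty and closed under $*$, and let $a\notin T$. For $b\in T$, right multiplication by $b$ permutes $T$, so $a*b\notin T$. The $|T|$ elements $a*b$ are distinct, and thus $|\gen{T\cup\{a\}}|\ge2|T|$. Starting from one element, at most $\log n$ further elements are therefore needed. It remains to try all sets of at most this size.
\end{proof}

A \emph{Steiner loop} is a finite set with a commutative operation $*$ and an identity element $0$ such that
\[
  a*(a*b)=b\qquad\text{for all }a,b.
\]
Each multiplication map is its own inverse, so a Steiner loop is a quasigroup. Taking $b=0$ gives $a*a=0$.

A \emph{Steiner triple system} is a set of points with a family of triples that covers each pair of distinct points exactly once. Its quasigroup is defined by $a\circ a=a$ and, for $a\ne b$, by letting $a\circ b$ be the third point of the triple through $a$ and $b$.

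\subsection{Problem Definitions}

\begin{problem}[\MGS]
Given the multiplication table of a quasigroup $Q$ and an integer $\kappa$, decide whether $d(Q)\le\kappa$.
\end{problem}

Our reductions pass through the following constraint problem.

\begin{problem}[\SC]\label{prob:sc}
We are given spaces $V=\F_2^k$ and $X=\F_2^w$ with $w\ge1$, and $m\ge1$ \emph{checks}
\[
  (u_i,v_i,R_i),\qquad u_i,v_i\in V,\quad R_i\subseteq X\times X,\quad i\in[m].
\]
The subspaces $\spn(u_i,v_i)$ are required to be pairwise distinct lines, and the relations $R_i$ are listed explicitly. Decide whether some linear map $\sigma:V\to X$ \emph{passes} every check, that is,
\[
  \bigl(\sigma(u_i),\sigma(v_i)\bigr)\in R_i\qquad\text{for all }i\in[m].
\]
\end{problem}

Let $e_1,\ldots,e_k$ be the standard basis of $V$. Choosing $\sigma$ means choosing $k$ shifts $\sigma(e_1),\ldots,\sigma(e_k)$, and each check reads two partial sums of these shifts.

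\subsection{Hypotheses and Quoted Results}
ETH states that, for some constant $\eta_0>0$, no deterministic algorithm decides $3$-SAT with $N$ variables in time $O(2^{\eta_0N})$~\cite{IP2001}. The randomized ETH makes the same statement for bounded-error randomized algorithms~\cite{Dell2014}.

\begin{proposition}[Sparse Form of the Hypotheses~\cite{IPZ2001}]\label{prop:eth}
Assuming ETH, there is a constant $\eta>0$ such that no deterministic algorithm decides $3$-SAT with $M$ clauses in time $O(2^{\eta M})$. Assuming the randomized ETH, the same holds for bounded-error randomized algorithms.
\end{proposition}

Both parts follow from the Sparsification Lemma. In the randomized case, the algorithm is repeated $O(N)$ times on each of the at most $2^N$ sparse formulas, so that a union bound applies.

\begin{proposition}[Clique Lower Bound~\cite{Chen2006,Cygan2015}]\label{prop:clique}
\MCC{} asks whether a graph with $k$ vertex classes, each of size $q$, has a clique with one vertex in every class. It is $\mathsf W[1]$-hard with parameter $k$. Assuming ETH, it has no $f(k)\,q^{o(k)}$-time algorithm for any computable $f$.
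\end{proposition}

The last result is due to Chudnovsky and Chudnovsky~\cite{Chudnovsky1988} and to Shparlinski, Tsfasman, and Vl\u{a}du\c{t}~\cite{Shparlinski1992}; see~\cite{Ballet2021} for a survey. We use only its existence statement.

\begin{proposition}[Linear Bilinear Complexity]\label{prop:cc}
There is a constant $\gamma$ with the following property. For every $h\ge1$, there are an integer $r\le\gamma h$, linear forms $\varphi_j,\psi_j:\F_{2^h}\to\F_2$, and elements $\zeta_j\in\F_{2^h}$ such that
\[
  ab=\sum_{j=1}^{r}\varphi_j(a)\,\psi_j(b)\,\zeta_j
  \qquad\text{for all }a,b\in\F_{2^h}.
\]
\end{proposition}

\section{Selection and Consistency Verification Modules}\label{sec:modules}
We first describe generation by rules on subspaces. The multiplication that enforces these rules is constructed in Section~\ref{sec:algebra}.

\begin{definition}[Switches and Closure]
A \emph{switch} in a vector space $Q$ is a pair $(P,z)$, where $P$ is a three-dimensional subspace and $z\in P\setminus\{0\}$. We call $z$ its \emph{target}. The \emph{lines of the switch} are the four lines $L\subseteq P$ with $z\notin L$. Each of them satisfies
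\[
  P=L\oplus\spn(z).
\]
Given a set $\mathcal S$ of switches, a subspace $U$ is \emph{closed} if it contains the target of every switch in $\mathcal S$ that has a line inside $U$. Intersections of closed subspaces are closed. We write $\cl(S)$ for the smallest closed subspace containing a set $S$.
\end{definition}

For the rest of this section, fix an instance of \SC.

\subsection{Additive-Shift Selector}

\subsubsection{The Ground Space}
Add one basis vector $e_0$ to $V$, and let $V^+=\spn(e_0)\oplus V$. Let $F=\F_2^m$ have basis $f_1,\ldots,f_m$; we call $f_i$ the \emph{flag} of check $i$. Define
\[
  Q=V^+\oplus X\oplus F,
  \qquad
  H=V\oplus X\oplus F.
\]
Thus $H$ is a hyperplane of $Q$. Let $\pi:Q\to V^+$ and $\xi:Q\to X$ be the projections. The space $V^+$ plays the role of the cube, and $X\oplus F=\ker\pi$ is the common fiber.

\subsubsection{Layers}
A \emph{layer} is a subspace of the form
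\[
  \Lambda(\sigma,\tau)=\{v+\sigma(v)+\tau(v):v\in V^+\},
\]
where $\sigma:V^+\to X$ and $\tau:V^+\to F$ are linear. It contains exactly one vector above each point of $V^+$. This is the binary form of the layers in~\cite{Wang2026}.

\begin{lemma}[Exact-One Property]\label{lem:selector}
Let $\mathcal S$ be a set of switches whose targets lie in $\ker\pi$. If $\cl(S)=Q$, then $|S|\ge k+1$. If, in addition, $|S|=k+1$, then $\spn(S)$ is a layer.
\end{lemma}

\begin{proof}
The subspace $\pi^{-1}(\spn\pi(S))$ contains $S$ and all targets. It is therefore closed, and so it equals $Q$. Hence $\pi(S)$ spans $V^+$, which gives $|S|\ge k+1$. In the case of equality, $\pi$ maps $\spn(S)$ isomorphically onto $V^+$. The inverse of this isomorphism has the form $v\mapsto v+\sigma(v)+\tau(v)$ with $\sigma$ and $\tau$ linear.
\end{proof}

\subsection{Flag-Based Consistency Verifier}

\subsubsection{Construction of the Switches}
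Let $x_1,\ldots,x_w$ be the standard basis of $X$, and put
\[
  x_0=f_1+\cdots+f_m\in F.
\]
The vectors $x_0,x_1,\ldots,x_w$ are linearly independent. Let $\mathcal S$ be the set consisting of the following switches.
\begin{enumerate}
  \item \emph{Check switches.} For each $i\in[m]$ and all $a,b\in Q$ with
  \[
    \pi(a)=u_i,\qquad \pi(b)=v_i,\qquad (\xi(a),\xi(b))\in R_i,
  \]
  include the switch $\bigl(\spn(a,b,f_i),\,f_i\bigr)$.
  \item \emph{Release switches.} For each $j\in[w]$ and each $a\in Q$ with $\pi(a)=e_1$, include the switch $\bigl(\spn(a,x_{j-1},x_j),\,x_j\bigr)$.
\end{enumerate}
In both cases the three listed vectors are independent. All targets lie in $\ker\pi$.

A passed check adds its flag to the closure. Once all flags are present, so is $x_0$, and the release switches add $x_1,\ldots,x_w$ one after another. The next lemma shows that a layer has no other way to grow.

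\begin{lemma}[Correctness of the Verifier]\label{lem:verifier}
For every layer $\Lambda=\Lambda(\sigma,\tau)$,
\[
  \cl(\Lambda)=Q
  \quad\Longleftrightarrow\quad
  \text{the restriction of $\sigma$ to $V$ passes every check.}
\]
\end{lemma}

\begin{proof}
Let $I=\{i\in[m]:(\sigma(u_i),\sigma(v_i))\in R_i\}$.

Suppose that $I=[m]$. For each $i$, let $a,b\in\Lambda$ be the vectors above $u_i$ and $v_i$. Then $\spn(a,b)$ is a line of a check switch with target $f_i$, so $f_i\in\cl(\Lambda)$. Consequently, $F\subseteq\cl(\Lambda)$, and in particular $x_0\in\cl(\Lambda)$. Now let $a\in\Lambda$ be the vector above $e_1$. For every $j\in[w]$, the subspace $\spn(a,x_{j-1})$ is a line of a release switch with target $x_j$. By induction, $x_1,\ldots,x_w\in\cl(\Lambda)$. Thus $\cl(\Lambda)\supseteq\Lambda+X+F=Q$.

Suppose that $I\ne[m]$, and set
\[
  U=\Lambda+\spn(f_i:i\in I).
\]
This subspace satisfies
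\begin{equation}\label{eq:U}
  \xi(a)=\sigma(\pi(a))\ \text{ for all }a\in U,
  \qquad
  U\cap\ker\pi=\spn(f_i:i\in I).
\end{equation}
In particular, $x_0\notin U$. We show that $U$ is closed, which gives $\cl(\Lambda)\subseteq U\ne Q$.

Let $L\subseteq U$ be a line of a check switch $(\spn(a,b,f_i),f_i)$, with $a,b$ as in the construction. Since $L$ is a complement of $\spn(f_i)$ in this space, it contains one of $a,a+f_i$ and one of $b,b+f_i$. Adding $f_i$ changes neither $\pi$ nor $\xi$. Hence~\eqref{eq:U} gives
\[
  (\sigma(u_i),\sigma(v_i))=(\xi(a),\xi(b))\in R_i.
\]
Therefore $i\in I$, and the target $f_i$ lies in $U$.

A line of a release switch with target $x_j$ contains one of $x_{j-1}$ and $x_{j-1}+x_j$. These vectors lie in $\ker\pi$. Each of them either equals $x_0$ or has a nonzero $X$-component, so by~\eqref{eq:U} neither lies in $U$. Thus $U$ contains no line of a release switch.
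\end{proof}

\section{Composition by Pasch Switches}\label{sec:algebra}
In this section, $Q$ is an arbitrary vector space and $H$ is a hyperplane of $Q$. We modify the addition table of $Q$ so that a single multiplication enforces all rules at once.

\subsection{The Switched Product}

\begin{definition}[Admissible Switch System]
A set $\mathcal S$ of switches is \emph{admissible} if
\begin{enumerate}
  \item $P\subseteq H$ for every $(P,z)\in\mathcal S$, and
  \item no line is a line of two different switches in $\mathcal S$.
\end{enumerate}
For such a set, define
\[
  a*b=
  \begin{cases}
    a+b+z,&\text{if $\spn(a,b)$ is a line of a switch $(P,z)\in\mathcal S$},\\
    a+b,&\text{otherwise}.
  \end{cases}
\]
\end{definition}

The second condition makes $*$ well defined. In the projective triple system on $Q\setminus\{0\}$, the four lines of a switch form a Pasch configuration, and the definition replaces them by the other four triples that cover the same pairs.

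\begin{lemma}[The Product Is a Steiner Loop]\label{lem:loop}
If $\mathcal S$ is admissible, then $(Q,*)$ is a Steiner loop with identity $0$.
\end{lemma}

\begin{proof}
The product is commutative. Since $\spn(a,0)$ is never a line, $a*0=a$. It remains to prove $a*(a*b)=b$.

If $\spn(a,b)$ is not a line of a switch, then neither is $\spn(a,a+b)=\spn(a,b)$. Hence $a*(a*b)=a+(a+b)=b$.

Otherwise, $\spn(a,b)$ is a line of a switch $(P,z)$, and $a,b,z$ form a basis of $P$. Put $c=a*b=a+b+z$. Then $a,c,z$ also form a basis of $P$, so $\spn(a,c)$ is a line of the same switch. Hence $a*c=a+c+z=b$.
\end{proof}

\subsection{Generation Equals Closure}

\begin{theorem}[Closure Property]\label{thm:closure}
Let $\mathcal S$ be admissible. Every $S\subseteq Q$ satisfies $\gen S\subseteq\cl(S)$. If $S\not\subseteq H$, then
\[
  \gen S=\cl(S).
\]
\end{theorem}

\begin{proof}
Let $U$ be a closed subspace and let $a,b\in U$. Either $a*b=a+b$, or $a*b=a+b+z$ where $z$ is the target of a switch with a line inside $U$. In both cases $a*b\in U$. This proves the inclusion.

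Now fix $c\in S\setminus H$. All lines of switches lie in $H$, so $a*b=a+b$ whenever $a\notin H$ or $b\notin H$. If $a,b\in H$, then $a+c$ and $b+c$ lie outside $H$, and therefore
\[
  (a*c)*(b*c)=(a+c)+(b+c)=a+b.
\]
It follows that $\gen S$ is closed under addition and is thus a subspace. Suppose that it contains a line $\spn(a,b)$ of a switch $(P,z)$. Then it contains both $a+b$ and $a*b=a+b+z$, and hence it contains $z$. So $\gen S$ is a closed subspace containing $S$, which gives $\cl(S)\subseteq\gen S$.
\end{proof}

\section{The Shift-Consistency Reduction}\label{sec:reduction}

\subsection{The Combined Loop}
Given an instance of \SC, take $Q$, $H$, and $\mathcal S$ as in Section~\ref{sec:modules}.

\begin{lemma}[Admissibility]\label{lem:admissible}
The set $\mathcal S$ of check and release switches is admissible.
\end{lemma}

\begin{proof}
The vectors $u_i$, $v_i$, and $e_1$ lie in $V$, so all switches lie in $H$. Let $L$ be a line of a switch $(P,z)\in\mathcal S$. Since $P=L\oplus\spn(z)$, it is enough to show that $L$ determines $z$. Note that $\pi(L)=\pi(P)$, because $\pi(z)=0$.

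For a check switch with target $f_i$, we have $\pi(L)=\spn(u_i,v_i)$. For a release switch, we have $\pi(L)=\spn(e_1)$. Thus $\dim\pi(L)$ identifies the type of the switch.

In the first case, $\pi(L)$ determines $i$, since the lines $\spn(u_i,v_i)$ are pairwise distinct. In the second case, $L\cap\ker\pi$ is one-dimensional. If the target is $x_j$, then the nonzero vector of this intersection is $x_{j-1}$ or $x_{j-1}+x_j$. As $x_0,\ldots,x_w$ are independent, this vector determines $j$.
\end{proof}

The reduction outputs the table of $(Q,*)$ and the budget $\kappa=k+1$.

\begin{theorem}[Correctness of the Reduction]\label{thm:correct}
The \SC{} instance is a \Yes-instance if and only if $d(Q)\le k+1$.
\end{theorem}

\begin{proof}
Let $\sigma:V\to X$ pass every check. Extend it by $\sigma(e_0)=0$, and take
\[
  S=\{e_i+\sigma(e_i):0\le i\le k\}.
\]
This set has $k+1$ elements, spans the layer $\Lambda(\sigma,0)$, and contains $e_0\notin H$. By Theorem~\ref{thm:closure} and Lemma~\ref{lem:verifier}, we have $\gen S=\cl(S)=Q$.

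Conversely, let $\gen S=Q$ with $|S|\le k+1$. Theorem~\ref{thm:closure} gives $\cl(S)=Q$. By Lemma~\ref{lem:selector}, $\spn(S)$ is a layer $\Lambda(\sigma,\tau)$. Its closure is $Q$, so Lemma~\ref{lem:verifier} shows that the restriction of $\sigma$ to $V$ passes every check.
\end{proof}

\begin{theorem}[Output Size]\label{thm:size}
The output is a Steiner loop of order
\[
  n=2^{k+w+m+1},
\]
and its table can be computed deterministically in time $n^{O(1)}$.
\end{theorem}

\begin{proof}
It is a Steiner loop by Lemmas~\ref{lem:loop} and~\ref{lem:admissible}, and $\dim Q=(k+1)+w+m$. There are at most $mn^2+wn$ switches, and they can be listed by running through all choices of $a$ and $b$. Start from the addition table and update the entries that belong to each switch.
\end{proof}

\subsection{The Parameterized Lower Bound}

\begin{proof}[Proof of Corollary~\ref{cor:param} for Steiner loops]
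Take an instance of \MCC{} with $k\ge2$ classes of size $q\ge2$. Let $w=\lceil\log q\rceil$, and encode each class injectively in $X=\F_2^w$. For $i<j$, create the check $(e_i,e_j,R_{ij})$, where $R_{ij}$ consists of the encoded pairs of adjacent vertices from classes $i$ and $j$. The lines $\spn(e_i,e_j)$ are distinct. A linear map passes all checks exactly when its values on $e_1,\ldots,e_k$ encode a multicolored clique. Theorems~\ref{thm:correct} and~\ref{thm:size} give an equivalent instance with
\[
  \kappa=k+1,
  \qquad
  n\le2^{k+2+\binom k2}\,q.
\]
Both claims now follow from Proposition~\ref{prop:clique}.
\end{proof}

This reduction uses $\binom k2$ checks, so it is efficient only for $k=O(\sqrt{\log n})$. To reach the exponent $\log n$, we need an encoding with $O(k)$ checks.

\section{From \texorpdfstring{$3$-SAT}{3-SAT} to the Tight Lower Bound}\label{sec:sat}
We store the literal occurrences of a formula in a $K\times K$ binary matrix whose rows are shifts. One check can apply an arbitrary function to a row, and it can read any linear combination of rows. We show that $O(K)$ such checks suffice to compare entries across the whole matrix.

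\subsection{Shearing a Matrix with Linearly Many Checks}
Index the coordinates of $\F_2^K$ by $\Z_K$. We write $\odot$ for the entrywise product of vectors or matrices, and $\star$ for cyclic convolution:
\[
  (y\star y')_l=\sum_{i+j=l}y_i\,y'_j .
\]
The next lemma is a routine consequence of Proposition~\ref{prop:cc}. We prove it in order to control the construction time.

\begin{lemma}[Convolution with Few Products]\label{lem:conv}
Given $K\ge2$, one can compute in time $2^{O(\log^2K)}$ an integer $r=O(K)$ and matrices $A,B\in\F_2^{r\times K}$ and $C\in\F_2^{K\times r}$ such that
\[
  y\star y'=C\bigl((Ay)\odot(By')\bigr)
  \qquad\text{for all }y,y'\in\F_2^K.
\]
Moreover, neither $A$ nor $C$ has a zero row.
\end{lemma}

\begin{proof}
Put $h=\lceil\log(2K)\rceil\le K$ and $s=\lceil K/h\rceil$. Let $E=\F_2(\vartheta)$ be the field of degree $2h$ over $\F_2$. Proposition~\ref{prop:cc} expresses multiplication in $E$ by at most $2\gamma h$ products of linear forms. Such an expression is described by $O(h^2)$ bits and can be tested on pairs of basis vectors. Exhaustive search therefore constructs $E$ and finds a shortest expression in time $2^{O(h^2)}$.

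Identify $y\in\F_2^K$ with the polynomial $y(t)=\sum_{i=0}^{K-1}y_it^i$. Write
\[
  y(t)=\sum_{a=0}^{s-1}y^{(a)}(t)\,t^{ah}
  \quad\text{with }\deg y^{(a)}<h,
  \qquad
  \widehat y(T)=\sum_{a=0}^{s-1}y^{(a)}(\vartheta)\,T^a\in E[T].
\]
The map $y\mapsto\widehat y$ is linear. The coefficient of $T^c$ in $\widehat y\,\widehat{y'}$ is $p_c(\vartheta)$, where
\[
  p_c(t)=\sum_{a+b=c}y^{(a)}(t)\,y'^{(b)}(t).
\]
Since $\deg p_c<2h$, the polynomial $p_c$ is recovered linearly from $p_c(\vartheta)$. Furthermore, $y\star y'$ is the remainder of $y(t)y'(t)=\sum_cp_c(t)t^{ch}$ modulo $t^K-1$. Thus $y\star y'$ is a fixed linear function of the coefficients of $\widehat y\,\widehat{y'}$.

The latter polynomial has degree at most $2s-2$, and $|E|\ge2K>2s-1$. Fix $2s-1$ distinct points $\lambda\in E$. By interpolation, its coefficients are linear functions of the products $\widehat y(\lambda)\,\widehat{y'}(\lambda)$. Expand each of these products by the expression found above. This writes $y\star y'$ as a linear function of
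\[
  r\le(2s-1)\cdot2\gamma h\le4\gamma(K+h)\le8\gamma K
\]
products, each of a linear form in $y$ and a linear form in $y'$. These forms are the rows of $A$ and $B$, and the final linear function is $C$.

Discard every product whose row in $A$ is zero. No row of $C$ is zero, because no coordinate of $y\star y'$ vanishes identically.
\end{proof}

A permutation $\rho$ of $\Z_K^2$ acts on $K\times K$ matrices by moving entries:
\[
  (\rho Y)[\rho(p)]=Y[p]\qquad(p\in\Z_K^2).
\]
Call $\rho$ \emph{row-preserving} if it keeps the first coordinate fixed. In that case, row $i$ of $\rho Y$ depends only on row $i$ of $Y$. Define the \emph{shear}
\[
  \Sh(i,j)=(i+j,\,j).
\]

\begin{lemma}[Shear Identity]\label{lem:shear}
With $A,B,C$ as in Lemma~\ref{lem:conv}, every $Y\in\F_2^{K\times K}$ satisfies
\[
  \Sh Y=C\bigl((AY)\odot B\bigr).
\]
\end{lemma}

\begin{proof}
Let $y$ be column $j$ of $Y$, and let $\varepsilon_j$ be the $j$th unit vector. Column $j$ of $\Sh Y$ is the cyclic shift of $y$ by $j$ places, which is
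\[
  y\star\varepsilon_j=C\bigl((Ay)\odot(B\varepsilon_j)\bigr).
\]
Here $Ay$ is column $j$ of $AY$, and $B\varepsilon_j$ is column $j$ of $B$.
\end{proof}

Each column is shifted by a different amount, but all columns use the same matrices $A$ and $C$. Multiplication by these matrices only forms linear combinations of whole rows.

\subsection{Routing the Literal Occurrences}
Let $\Phi$ be a $3$-CNF formula with $M\ge1$ clauses, none of them empty. By repeating literals, we may assume that every clause has exactly three. Put
\[
  K=3\bigl\lceil\sqrt{M/3}\,\bigr\rceil,
\]
and repeat clauses until there are exactly $K^2/3$ of them. Divide the clauses into $K$ groups of size $K/3$, indexed by $\Z_K$.

Let $\mathcal O$ be the set of the $K^2$ literal occurrences, and let $g(o)\in\Z_K$ be the group of $o\in\mathcal O$. Choose a permutation $\nu$ of $\mathcal O$ that has one cycle for each variable, consisting of the occurrences of that variable. A map $t:\mathcal O\to\F_2$ gives each occurrence the value of its variable under some assignment if and only if
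\[
  t(\nu(o))=t(o)\qquad\text{for all }o\in\mathcal O.
\]
We factor $\nu$ by the edge-coloring argument that is classical for three-stage switching networks~\cite{Benes1965}.

\begin{lemma}[Two Shears Suffice]\label{lem:routing}
In time polynomial in $K$, one can compute a bijection $p_0:\mathcal O\to\Z_K^2$ and row-preserving permutations $\rho_0,\rho_1$ such that, for every $o\in\mathcal O$, the position $p_0(o)$ lies in row $g(o)$ and
\[
  (\rho_0\Sh\rho_1\Sh)\bigl(p_0(o)\bigr)=p_0(\nu(o)).
\]
\end{lemma}

\begin{proof}
Form a bipartite multigraph on two copies of $\Z_K$, with an edge from $g(o)$ to $g(\nu(o))$ for each $o\in\mathcal O$. It is $K$-regular. By K\H{o}nig's theorem it splits into $K$ perfect matchings, which can be found in polynomial time. Index them by $\Z_K$, and let $c(o)$ be the index of the matching containing the edge of $o$. Then both
\[
  o\mapsto(g(o),c(o))
  \qquad\text{and}\qquad
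  o\mapsto(c(o),g(\nu(o)))
\]
are bijections from $\mathcal O$ to $\Z_K^2$. Hence so are
\[
  p_0(o)=\bigl(g(o),\,c(o)-g(o)\bigr),
  \qquad
  p_1(o)=\bigl(c(o),\,g(\nu(o))-c(o)\bigr).
\]
The positions $\Sh(p_0(o))$ and $p_1(o)$ both lie in row $c(o)$. The positions $\Sh(p_1(o))$ and $p_0(\nu(o))$ both lie in row $g(\nu(o))$. Therefore
\[
  \rho_1:\Sh(p_0(o))\mapsto p_1(o),
  \qquad
  \rho_0:\Sh(p_1(o))\mapsto p_0(\nu(o))
\]
are row-preserving permutations with the required property.
\end{proof}

\subsection{The Shift-Consistency Instance}
Introduce unknown matrices $Y_0,Y_1\in\F_2^{K\times K}$ and $Z_0,Z_1\in\F_2^{r\times K}$, subject to
\begin{equation}\label{eq:system}
\begin{aligned}
  Z_0&=(AY_0)\odot B, &\qquad Y_1&=\rho_1(CZ_0),\\
  Z_1&=(AY_1)\odot B, &\qquad Y_0&=\rho_0(CZ_1).
\end{aligned}
\end{equation}
Call row $i$ of $Y_0$ \emph{satisfying} if every clause of group $i$ is true when each of its occurrences $o$ is evaluated with the variable value $Y_0[p_0(o)]$. By Lemma~\ref{lem:routing}, this condition depends only on row $i$.

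\begin{lemma}[Correctness of the Matrix System]\label{lem:system}
The formula $\Phi$ is satisfiable if and only if~\eqref{eq:system} has a solution in which every row of $Y_0$ is satisfying.
\end{lemma}

\begin{proof}
For any $Y_0$, the first three equations determine $Z_0$, $Y_1$, and $Z_1$. By Lemma~\ref{lem:shear}, we then have $CZ_0=\Sh Y_0$ and $CZ_1=\Sh Y_1$. The fourth equation becomes
\[
  Y_0=\rho_0\Sh\rho_1\Sh Y_0.
\]
Put $t(o)=Y_0[p_0(o)]$. By Lemma~\ref{lem:routing}, the entry at position $p_0(\nu(o))$ is $t(\nu(o))$ on the left and $t(o)$ on the right. So the matrices $Y_0$ that extend to solutions correspond exactly to the assignments of the variables occurring in $\Phi$. All rows are satisfying precisely when the assignment satisfies all clauses.
\end{proof}

\begin{theorem}[Encoding with Linearly Many Checks]\label{thm:encoding}
From $\Phi$, one can construct in time $2^{O(K)}$ an equivalent instance of \SC{} with
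\[
  w=K,
  \qquad
  k=m=2K+2r=O(K).
\]
\end{theorem}

\begin{proof}
Let $X=\F_2^K$ and $V=V_1\oplus V_2\oplus V_3\oplus V_4$. The four summands have bases indexed by the rows of $Y_0$, $Z_0$, $Y_1$, and $Z_1$, in this order. A linear map $\sigma:V\to X$ is then the same as a choice of the four matrices: its value on a basis vector is the corresponding row.

Each basis vector $e$ corresponds to one row on the left-hand side of~\eqref{eq:system}. The equation for that row has the form
\[
  \sigma(e)=\theta_e\bigl(\sigma(u_e)\bigr),
\]
where $u_e$ and $\theta_e:X\to X$ are as follows.
\begin{itemize}
  \item For row $i$ of $Z_0$ or $Z_1$, the coordinates of $u_e$ are given by row $i$ of $A$. The map $\theta_e$ is entrywise multiplication by row $i$ of $B$.
  \item For row $i$ of $Y_1$ or $Y_0$, the coordinates of $u_e$ are given by row $i$ of $C$. The map $\theta_e$ permutes coordinates as $\rho_1$ or $\rho_0$, respectively, does within row $i$.
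\end{itemize}
If $e\in V_j$, then $u_e$ lies in $V_{j-1}$, where the indices are read modulo $4$. It is nonzero because $A$ and $C$ have no zero rows.

Create the check $(u_e,e,R_e)$ with $R_e=\{(y,\theta_e(y)):y\in X\}$. If $e$ corresponds to row $i$ of $Y_0$, keep only the pairs whose second component is a satisfying row $i$. By Lemma~\ref{lem:system}, some linear map passes all checks if and only if $\Phi$ is satisfiable.

It remains to verify the requirement in Problem~\ref{prob:sc}. For $e\in V_j$, the subspace $\spn(u_e,e)$ is a line that meets exactly two of the summands nontrivially, namely $V_{j-1}$ and $V_j$. This unordered pair determines $j$, and the intersection with $V_j$ then determines $e$. Hence the lines are pairwise distinct.

There are $O(K)$ relations, each with at most $2^K$ pairs. Together with Lemmas~\ref{lem:conv} and~\ref{lem:routing}, this gives the time bound.
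\end{proof}

\subsection{Parameter Choice and Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} for Steiner loops]
Apply Theorem~\ref{thm:encoding} to $\Phi$, followed by the reduction of Section~\ref{sec:reduction}. By Theorem~\ref{thm:correct}, the output is a \Yes-instance exactly when $\Phi$ is satisfiable. By Theorem~\ref{thm:size}, its order $n$ satisfies
\[
  \log n=k+w+m+1=5K+4r+1\le D\sqrt M
\]
for an absolute constant $D$. The whole construction takes time $2^{O(\sqrt M)}$.

Let $\eta$ be the constant of Proposition~\ref{prop:eth}, and put $\delta=\eta/D^2$. An algorithm with running time $O(n^{\delta\log n})$ would decide $\Phi$ in time
\[
  2^{O(\sqrt M)}+O\bigl(2^{\delta\log^2n}\bigr)=O\bigl(2^{\eta M}\bigr),
\]
which Proposition~\ref{prop:eth} excludes.
\end{proof}

\begin{remark}[The Hard Loops Are Close to Groups]
The map $\pi$ is a homomorphism from $(Q,*)$ onto the elementary abelian group $V^+$. No line of a switch lies in $\ker\pi$, so the kernel is an elementary abelian group as well. Moreover, $a*b\ne a+b$ only if $\spn(\pi(a),\pi(b))$ is $\spn(e_1)$ or one of the $m$ lines of the checks. This affects at most a $(6m+3)/4^{k+1}$ fraction of the table. Since $m=k=\Theta(\log n)$, the hard tables differ from the table of an elementary abelian group in only $n^{2-\Omega(1)}$ entries.
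\end{remark}

\subsection{Transferring the Lower Bound from Loops to Triple Systems}
We use the standard correspondence between the two structures~\cite{Colbourn1999}. Let $(Q,*)$ be a Steiner loop of order $n\ge4$. If $a$ and $b$ are distinct and nonzero, the identity $a*(a*b)=b$ and commutativity show that $a*b\notin\{0,a,b\}$, and that any two of $a,b,a*b$ multiply to the third. These triples therefore form a Steiner triple system on $Q^\circ=Q\setminus\{0\}$. Let $(Q^\circ,\circ)$ be its quasigroup.

\begin{lemma}[Deleting the Identity]\label{lem:sts}
We have $d(Q^\circ)=d(Q)$.
\end{lemma}

\begin{proof}
The operations $*$ and $\circ$ agree on pairs of distinct nonzero elements. Also $a*a=0$, $a*0=a$, and $a\circ a=a$. Hence a set $T\subseteq Q^\circ$ is closed under $\circ$ if and only if $T\cup\{0\}$ is closed under $*$. Every nonempty set closed under $*$ contains $0$. It follows that a nonempty $S\subseteq Q^\circ$ generates $Q^\circ$ if and only if it generates $Q$.

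Finally, a smallest generating set of $Q$ does not contain $0$. Indeed, it contains some $a\ne0$, and $0=a*a$.
\end{proof}

The transformation takes polynomial time, keeps the budget, and lowers the order by one. This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:param}.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The reduction uses no randomness and produces a single instance, so it preserves the error probability of an algorithm. Repeat the proof of Theorem~\ref{thm:main} with the randomized part of Proposition~\ref{prop:eth}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Under ETH, the minimum generating set problem for quasigroups has time complexity
\[
  n^{\Theta(\log n)},
\]
by Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}. The polynomial-time algorithm for groups therefore cannot be extended even to Steiner loops. In the proof, additive shifts store $\Theta(\log^2n)$ bits in $O(\log n)$ generators, Pasch switches test them, and the partial sums of the shifts keep the number of tests at $O(\log n)$.

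We have not determined the best constant in the exponent. Our reduction also separates only $\kappa$ generators from $\kappa+1$, so it does not address whether $d(Q)$ can be approximated within a constant factor in polynomial time.

\end{document}
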